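# Onset of Photon Chaos around Exact Rotating Black Holes of Weyl Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon motion around the standard rotating black hole (BH) of Weyl conformal gravity (WCG) is integrable. We prove that exact vacuum BHs arbitrarily close to it can nevertheless have chaotic photon motion, and that the Weyl parameter $\gamma$ controls this effect. Let $\xi$ be the mass parameter and let the effective cosmological parameter $k$ be negative. For $\xi\gamma<-1/3$, the exterior of a slowly rotating BH contains homoclinic photon orbits. For $\xi\gamma\le-2/5$, it does so at every subextremal spin. In both cases we construct analytic, stationary, axisymmetric solutions of the full nonlinear Bach equations, regular from the horizon to infinity, whose null geodesic flow contains a Smale horseshoe and has positive Kolmogorov–Sinai (KS) entropy. For $\gamma\ge0$, in contrast, photons confined to a fixed shell have zero entropy under every sufficiently small stationary axisymmetric perturbation. No numerical input is used.

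## I. Introduction

Light that lingers near a BH forms the photon ring, whose study has gained urgency from horizon-scale imaging [2]. In the Kerr geometry these rays are unstable but not chaotic, because the Hamilton–Jacobi equation separates [3]. It is natural to ask whether the vacuum BHs of other theories behave differently.

WCG is the fourth-order theory based on the square of the Weyl tensor. Its static and rotating BHs were found by Mannheim and Kazanas [4], and the static solution can have a stable photon sphere [6]. Kala et al. [1] examined the rotating solution with numerical chaos indicators. Their first version announced a transition to chaos. Their revised version shows that the geodesic equations separate, as Varieschi had also found [5], and so excludes chaos in this metric. It does not address other vacuum solutions.

Photon chaos has been observed numerically in the approximate Hartle–Thorne metric [7] and in a locally distorted Schwarzschild metric [8]. Analytic arguments based on Melnikov's method go back to Bombelli and Calzetta [9] and concern massive particles. The closest rigorous work is that of Xue [10]. He treats massive particles, since these have homoclinic orbits. He verifies his nondegeneracy conditions for a linearized perturbation of Schwarzschild, but not for Kerr. We know of no earlier proof of photon chaos around an exact rotating vacuum BH.

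Here we give such a proof in WCG. It has three ingredients:

1. For sufficiently negative $\gamma$, photons have homoclinic orbits. These enter a part of the exterior that the radial coordinate of [1] does not cover.
2. Every stationary axisymmetric linearized solution that is regular on the closed exterior is tangent to a family of exact solutions. This is an analogue, for the Bach equations with rotation, of deformation theorems for Einstein metrics [11].
3. A suitable linearized solution splits the homoclinic orbit at all but a discrete set of spins.

The paper is organized as follows. Section II presents the metric and its null geodesics. Section III excludes chaos for $\gamma\ge0$, and Section IV finds the homoclinic orbits. Section V constructs the exact solutions, Section VI analyzes their Poincaré map, and Section VII proves the main theorem. Section VIII discusses its scope.

## II. Rotating BH in Weyl gravity

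The vacuum equation of WCG is $\mathcal W_{ij}=0$, where the Bach tensor $\mathcal W_{ij}$ is trace-free and divergence-free. The equation is conformally invariant and holds for every Einstein metric. The static solution has lapse

$$D(\hat r)=1-3\xi\gamma-\frac{2m}{\hat r}+\gamma\hat r-\kappa\hat r^2,\qquad m=\xi\left(1-\tfrac32\xi\gamma\right).$$

We assume $\xi>0$ and $m>0$, and set

$$k=\kappa+\frac{\gamma^2(1-\xi\gamma)}{(2-3\xi\gamma)^2},\qquad u_0=\frac{\xi\gamma}{2m}.$$

In the variables $y=a\cos\theta$, $T=t-a\phi$, $\Psi=\phi/a$, the rotating metric of [1,5] reads

$$ds^2=-\frac{\Delta}{\rho^2}(dT+y^2d\Psi)^2+\frac{Y}{\rho^2}(dT-r^2d\Psi)^2+\rho^2\Big(\frac{dr^2}{\Delta}+\frac{dy^2}{Y}\Big),\tag{1}$$

with $\rho^2=r^2+y^2$, $\Delta=-kr^4+r^2-2mr+a^2$ and $Y=a^2-y^2-ky^4$. This is a Carter–Plebański Einstein metric with $\Lambda=3k$ [3].

The rotation axis lies at the zeros $y=\pm\alpha$ of $Y$, where

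$$a^2=\alpha^2+k\alpha^4,\qquad \Xi:=1+2k\alpha^2=\sqrt{1+4ka^2}.$$

We call the spin $\alpha\ge0$ *subextremal* if $\Xi>0$ and $\Delta$ has a positive zero $r_h$ with $\Delta'(r_h)>0$. For $k<0$ these spins form an interval starting at $0$.

Redefine $t,\theta,\phi$ by $y=\alpha\cos\theta$, $\Psi=\phi/(\alpha\Xi)$ and $T=t-\alpha\phi/\Xi$, and put $u=1/r$. The rescaled metric $g_\alpha=u^2ds^2$ is

$$g_\alpha=-\frac F\Sigma\Big(dt-\frac{\alpha\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(\alpha u^2dt-\frac q\Xi d\phi\Big)^2+\Sigma\Big(\frac{du^2}F+\frac{d\theta^2}{\Delta_\theta}\Big),\tag{2}$$

where

$$F=-k+u^2-2mu^3+a^2u^4,\quad q=1+\alpha^2u^2,\quad \Sigma=1+\alpha^2u^2\cos^2\theta,\quad \Delta_\theta=\Xi-k\alpha^2\sin^2\theta .$$

The axis is regular when $\phi$ has period $2\pi$. For $k<0$ we have $F>0$ for all $u<u_h=1/r_h$. The metric (2) is then analytic and Bach-flat across $u=0$.

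At $a=0$, the metric (1) does not have the lapse $D$. The frame that does is

$$\hat g_\alpha=(u-u_0)^{-2}g_\alpha,\qquad \hat r=(u-u_0)^{-1},\tag{3}$$

because $\hat r^2F(u_0+1/\hat r)=D(\hat r)$ at $a=0$ (see [4,5]). We take (3) as the rotating Weyl BH. For $k<0$ its exterior is $u_0<u<u_h$, with a timelike infinity at $u=u_0$. **When $\gamma<0$, this exterior includes a region $u<0$, which lies beyond $r=\infty$ in (1).**

### A. Mathematical framework for null geodesics

Unparametrized null geodesics do not depend on the conformal frame. With $E=-p_t$ and $L=p_\phi$, they form the zero level of

$$\mathcal H=\tfrac12\Sigma\, g_\alpha^{ij}p_ip_j=\mathcal H_u+\tfrac12\mathcal K,\tag{4}$$

where

$$2\mathcal H_u=Fp_u^2-\frac{(Eq-\alpha\Xi Lu^2)^2}{F},\qquad \mathcal K=\Delta_\theta p_\theta^2+\frac{(\alpha E\sin^2\theta-\Xi L)^2}{\Delta_\theta\sin^2\theta}.$$

The Carter constant $\mathcal K\ge0$ is conserved. Let a dot denote the derivative along the flow of $\mathcal H$, and put $c=\alpha^2E-\alpha\Xi L$ and $z=\cos\theta$. Then

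$$\dot r^2=R(r)=(Er^2+c)^2-\mathcal K\Delta=Ar^4+Br^2+2m\mathcal Kr+c^2-a^2\mathcal K,\tag{5}$$

$$\ddot z=Bz-2A\alpha^2z^3,\qquad A=E^2+k\mathcal K,\quad B=2Ec-\mathcal K.\tag{6}$$

Entropy will refer to the flow on future null directions modulo time translations, with any smooth axisymmetric parametrization. Whether the entropy of a compact invariant set vanishes depends neither on this choice nor on the conformal frame.

## III. Spherical photon orbits and Lyapunov stability

We first treat the region $u>0$, which contains the whole exterior when $\gamma\ge0$. The argument is of the normally hyperbolic type known for Kerr and Kerr–de Sitter [12]. We include it because it works for either sign of $k$ and shows where chaos cannot arise.

**Theorem 1.** *Fix any $k$, any subextremal spin, and a shell $r_h<r_1\le r\le r_2<\infty$ on which $\Delta>0$. For every stationary axisymmetric metric sufficiently $C^3$-close to $g_\alpha$ near the shell, the set of photons that stay in the shell forever has zero topological entropy.*

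*Proof.* If $\mathcal K=0$, then $R=E^2\rho^4>0$ and the photon is not confined. So let $\mathcal K>0$. At a critical point $r>0$ of $R$,

$$R''(r)=8Ar^2-\frac{2m\mathcal K}{r},\qquad \frac{R'(x)}x=(r-x)\Big[\frac{2m\mathcal K}{xr}-4A(x+r)\Big].$$

If $R''(r)\le0$, the bracket is positive for $0<x<r$, so $R$ increases strictly on $(0,r)$. Since $R(r_h)\ge0$, the function $R$ then has no zero in $(r_h,r]$.

It follows that a confined photon cannot move between two zeros of $R$. It has constant $r$, and $R''(r)>0$. In particular $A>0$, and $R'(r)=0$ gives $B<0$.

The spherical orbits satisfy $p_r=\partial_r\mathcal H=\mathcal H=0$ with $\partial_r^2\mathcal H\ne0$. They therefore form a 3-manifold $\Gamma$ in the 5-dimensional phase space. Normal vectors grow or decay at the rate $\sqrt{R''/2}$. By (6), the polar motion on $\Gamma$ is a stable oscillation about the equator. Thus $\Gamma$ consists of tori with linear flow and of elliptic equatorial circles, and tangent vectors grow at most linearly. Compact pieces of $\Gamma$ are therefore normally hyperbolic.

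By compactness, the confined orbits of a nearby metric stay near $\Gamma$. By persistence [13], they lie on a locally invariant $C^1$ 3-manifold $\Gamma'$.

Suppose that they carry an ergodic measure of positive entropy. Ruelle's inequality [14], applied to the flow and its inverse, gives one positive and one negative Lyapunov exponent on $\Gamma'$. The flow vector and the rotation generator are both tangent to $\Gamma'$ along these orbits, and both have exponent zero. They must be linearly dependent. The measure is then carried by a circle or a point, which is a contradiction. The variational principle completes the proof. ∎

## IV. Homoclinic photon orbits

From now on $k<0$. Set $E=1$ and $L=b$, so that

$$\mathcal H_u=\tfrac12Fp_u^2-\frac1{2V_b},\qquad V_b=\frac{F}{(q-\alpha\Xi bu^2)^2}.$$

With $M=m/\Xi\ge m$, expansion gives $F=\Xi u^2(q-2Mu)-kq^2$. Hence

$$V_0=-k+\Xi w,\qquad w=\frac{u^2(q-2Mu)}{q^2}.$$

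The condition $F(u_h)=0$ forces $q<2Mu$ at the horizon, so $\alpha<M$.

In units $M=1$,

$$w'=\frac{2u\,n(u)}{q^3},\qquad n=1-3u+\alpha^2u^2+\alpha^2u^3 .$$

On $|u|\le1/2$ we have $n'<0$. Also $n(0)=1$ and $n(\sqrt2-1)<0$. So $w$ decreases on $[-1/2,0]$ and then increases to a nondegenerate maximum at some $u_*<\sqrt2-1$. Since $w\ge0$ on $[0,u_*]$, we have $u_*<u_h$.

The inequality $(q-4u)^2\ge0$ gives $w\le u/8$ for $u>0$. At $u=-1/5$ we have $1\le q\le1.04$, and $w$ decreases with $q$. Therefore

$$w(u_*)<\frac{\sqrt2-1}8<0.052,\qquad w(-1/5)\ge\frac{1.44}{25\,(1.04)^2}>0.053 .$$

Restoring $M$, there is a simple turning point

$$u_t(\alpha)\in\Big(-\frac1{5M},\,0\Big),\qquad w(u_t)=w(u_*).\tag{7}$$

Thus $\mathcal H_u$ has a saddle at $(u_*,0)$ with a homoclinic loop reaching $u_t$. The Carter constant on the loop is $\mathcal K_*=1/V_0(u_*)$. At $\alpha=0$, $u_*=1/(3m)$ and $u_t=-1/(6m)$.

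The loop lies in the exterior precisely when $u_t>u_0$. Let $I=[0,\alpha_*)$ be the maximal interval of subextremal spins on which this holds. From $u_0=\xi\gamma/(2m)$ and (7):

- $I$ is nonempty if and only if $\xi\gamma<-1/3$.
- $I$ contains every subextremal spin if $\xi\gamma\le-2/5$.

For $b=0$ and $\mathcal K=\mathcal K_*$, the polar motion obeys $\dot\theta^2=\mathcal K_*\Xi\,[1-\alpha^2w(u_*)\sin^2\theta]>0$, so it reaches both poles.

Now fix a compact interval $[0,\alpha_1]\subset I$ and a sufficiently small $b\ne0$. The saddle and the loop persist inside the exterior, since the maximum and the turning point are nondegenerate. By (6), with $A>0>B$, the polar motion is a regular periodic oscillation, and it avoids the axis because $b\neq0$. All these objects depend analytically on $\alpha\in[0,\alpha_1]$.

## V. Exact vacuum deformations

### A. Elliptic formulation

Fix $u_1<u_0$. Let $q_h=q(u_h)$, $\kappa_H=|F'(u_h)|/(2q_h)$ and $\Omega_H=\alpha\Xi u_h^2/q_h$. Substitute

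$$u=u_h-(u_h-u_1)\varrho^2,\qquad \tau=i\kappa_Ht,\qquad\tilde\phi=\phi-\Omega_Ht,\tag{8}$$

and regard $(\varrho,\tau)$ as polar coordinates on $\mathbb R^2$. The value of $\Omega_H$ makes the $dt$ coefficient in the second bracket of (2) divisible by $\varrho^2$. The value of $\kappa_H$ removes the cone at $\varrho=0$. So $g=g_\alpha$ becomes a *complex* analytic Bach-flat metric on $\mathbb R^2\times S^2$, depending analytically on $\alpha$. It is invariant under rotations in $\tau$ and $\tilde\phi$.

All tensors below are invariant under this torus. We call a tensor *real* if it is fixed by complex conjugation combined with $\tau\to-\tau$. Real tensors become real in the usual sense when (8) is undone. Our operators commute with this involution, so linear equations can be solved over $\mathbb C$ and then averaged.

Write $X_j=\{\varrho<j\}\times S^2$ and $X=\overline{X_1}$. We use the following operators:

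- $\delta$ is the divergence.
- $(KZ)_{ij}=\nabla_{(i}Z_{j)}-\frac14g_{ij}\nabla\!\cdot\!Z$ is the conformal Killing operator.
- $\mathcal L$ is the linearized Bach operator at $g$.

The operator $\mathcal L$ kills multiples of $g$, takes trace-free values, and satisfies $\mathcal LK=0$ and $\delta\mathcal L=0$. As the Hessian of the Weyl action, it is symmetric for the bilinear pairing $\langle h,f\rangle=\int h\cdot f\,\mathrm{vol}_g$.

Put $|\eta|^2=g^{-1}(\eta,\eta)$. We normalize $\mathcal L$ so that its symbol is $|\eta|^4$ on transverse trace-free (TT) tensors. The symbol of $-\delta K$ has eigenvalues $\frac12|\eta|^2$ and $\frac34|\eta|^2$. On trace-free tensors, the symbol of

$$\mathcal P=\mathcal L+(K\delta)^2$$

therefore has eigenvalues $|\eta|^4$, $\frac14|\eta|^4$ and $\frac9{16}|\eta|^4$.

Let $\eta\neq0$ be a real covector that annihilates $\partial_\tau$ and $\partial_{\tilde\phi}$. Then $|\eta|^2>0$. Away from the horizon and the axis, this is the positivity of the $(u,\theta)$ block of (2). On them, rotational invariance makes the degenerating plane isotropic, with the same positive radial coefficient.

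Let $\mathcal C$ be minus the sum of the squared Lie derivatives along the two torus generators. By compactness, for large $C$ all symbol eigenvalues of $-\delta K+C\mathcal C$ and of $\mathcal P+C\mathcal C^2$ have positive real part on $\overline{X_4}$. Since $\mathcal C$ vanishes on invariant tensors, $\delta K$ and $\mathcal P$ act on these as elliptic operators.

We use two published facts.

**(A)** An elliptic system with analytic coefficients on a connected noncompact manifold is solvable for every compactly supported distributional source [15]. Solutions gain the usual number of derivatives and are analytic where the source is. Sufficiently regular solutions of nonlinear analytic elliptic systems are also analytic [16].

**(B)** On a smooth bounded domain, $\|v\|_{H^\sigma}\le C(\|\nabla v\|_{H^{\sigma-1}}+\|v\|_{H^{\sigma-1}})$ for every integer $\sigma$ [17].

Extending the source, applying (A) and averaging over the torus shows that $\delta K:H^{s+1}(X)\to H^{s-1}(X)$ is onto. Hence $\delta$ is onto, and any trace-free tensor can be made TT by adding some $KZ$.

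We also use the standard fact that the conformal Killing equation has finite type in dimension at least three:

$$\nabla^3Z=\text{a linear expression in }\nabla^2(KZ),\ \nabla^2Z,\ \nabla Z,\ Z.\tag{9}$$

This identity is algebraic in the metric and its derivatives, so it holds for complex metrics. Three applications of (B) then give

$$\|Z\|_{H^{\sigma+1}}\le C\big(\|KZ\|_{H^\sigma}+\|Z\|_{H^\sigma}\big).\tag{10}$$

### B. The linearized equation has no obstructions

Fix an integer $s\ge6$. Let $\mathcal T^s$ be the space of TT tensors in $H^s(X)$.

**Lemma 2.** *The map $\mathcal L:\mathcal T^{s+4}\to\mathcal T^s$ is onto.*

*Proof.* Let $H^{-s}_X$ denote the $H^{-s}$ distributions supported in $X$. This space is dual to $H^s(X)$. For trace-free $T\in H^{-s}_X$, define

$$[T]=\inf\big\{\|T-KZ\|_{-s}:Z\in H_X^{1-s}\big\}.$$

We claim that

$$[T]\le C\,\|\mathcal LT\|_{-s-4}.\tag{11}$$

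*Step 1: $\mathcal LT=0$ implies $[T]=0$.* Solve $\delta KZ=\delta T$ on $X_4$ and put $S=T-KZ$. Then $\delta S=0$ and $\mathcal PS=0$, so $S$ is analytic. Outside $X$, the field $Z$ is analytic and $W=-Z$ solves $KW=S$.

We extend $W$ by Nomizu's argument [18]. By (9), the 2-jet of $W$ obeys an inhomogeneous linear ordinary differential equation, with analytic coefficients, along every curve. Integrating along the rays of a coordinate ball extends $W$ analytically to the ball. The equation $KW=S$ persists by analyticity. Hence $W$ continues along every path.

Since $X_4$ is simply connected, we obtain a global solution of $KW=S$. It is invariant, and it equals $-Z$ on the connected set $X_4\setminus X$. Thus $T=K(Z+W)$ with $Z+W\in H_X^{1-s}$.

*Step 2: compactness.* If (11) fails, there are bounded $T_n$ with $[T_n]=1$ and $\mathcal LT_n\to0$. Solve $\delta KZ_n=\delta T_n$. By the open mapping theorem, the $Z_n$ can be chosen bounded in $H^{1-s}(X_3)$.

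The tensors $S_n=T_n-KZ_n$ are bounded and satisfy $\mathcal PS_n=\mathcal LT_n\to0$. By the interior elliptic estimate and Rellich's theorem, a subsequence converges in $H^{-s}(X_2)$.

On the collar $X_2\setminus X$ we have $KZ_n=-S_n$. By (10) and Rellich's theorem, a further subsequence of $Z_n$ converges in $H^{1-s}$ on the collar. A bounded extension operator gives fields $\tilde Z_n$ that converge in $H^{1-s}(X_2)$ and equal $Z_n$ on the collar. Then $Z_n-\tilde Z_n$ is supported in $X$, and

$$T_n-K(Z_n-\tilde Z_n)=S_n+K\tilde Z_n$$

converges. Its limit $T$ has $[T]=1$ and $\mathcal LT=0$. This contradicts Step 1 and proves (11).

*Step 3: duality.* Let $f\in\mathcal T^s$. Then $\langle KZ,f\rangle=0$ for all $Z\in H^{1-s}_X$. By (11), the functional $\mathcal LT\mapsto\langle T,f\rangle$ is well defined and bounded. The Hahn–Banach theorem represents it by a trace-free $h\in H^{s+4}(X)$, and the symmetry of $\mathcal L$ gives $\mathcal Lh=f$. Adding a suitable $KZ$ makes $h$ TT. ∎

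### C. The nonlinear equation

Let $\mathcal N_\alpha$ be the space of real $h\in\mathcal T^{s+4}$ with $\mathcal Lh=0$ on the background $g_\alpha$.

**Proposition 3.** *Every $h\in\mathcal N_\alpha$ is tangent to an analytic curve $g_{\alpha,\epsilon}=g_\alpha+\epsilon h+O(\epsilon^2)$ of exact Bach-flat metrics. After (8) is undone, these are analytic, stationary, axisymmetric Lorentzian metrics on $u_0\le u<u_h$. They extend analytically through a bifurcate Killing horizon at $u=u_h$.*

*Proof.* Let $\Pi$ be a bounded projection of the real symmetric $H^s$ tensors onto the real part of $\mathcal T^s$. The map $h\mapsto\Pi\,\mathcal W(g+h)$ on real $h\in\mathcal T^{s+4}$ is analytic. Its derivative at $0$ is onto by Lemma 2. By the implicit function theorem, its zeros form an analytic manifold with tangent space $\mathcal N_\alpha$.

These zeros solve the full equation. The operator $D_g=(\mathrm{tr}_g,\mathrm{div}_g)$ is onto and has kernel $\mathcal T^s$, so it is an isomorphism on $\ker\Pi$. The same holds for $D_{g+h}$ when $h$ is small. The Bianchi identities give $D_{g+h}\mathcal W(g+h)=0$, and $\mathcal W(g+h)\in\ker\Pi$. Hence $\mathcal W(g+h)=0$.

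Such an $h$ also solves the $g$-trace-free part of

$$\mathcal W(g+h)+(K\delta)^2h+C\mathcal C^2h=0.$$

This system is elliptic for small $h$. By (A), $h$ is analytic in $X_1$, which contains the closed exterior.

Finally, replace the coordinates $\varrho e^{\pm i\tau}$ by the real Kruskal coordinates $U=-\varrho e^{-\kappa_Ht}$ and $V=\varrho e^{\kappa_Ht}$. An analytic rotation-invariant real tensor becomes an analytic boost-invariant real tensor, defined across $UV=0$. It is Lorentzian because it is close to $g_\alpha$. The set $UV=0$ is a bifurcate Killing horizon. ∎

**Lemma 4.** *Every $h(0)\in\mathcal N_0$ extends to a family $h(\alpha)\in\mathcal N_\alpha$, $\alpha\in I$, that is jointly analytic in $\alpha$ and the point of $X_1$.*

*Proof.* Near any $\alpha_0$, the space $\mathcal N_\alpha$ is the kernel of $\mathcal S_\alpha=(\Pi_{\alpha_0}\mathcal L_\alpha,D_{g_\alpha})$ on real symmetric $H^{s+4}$ tensors. This holds because $\Pi_{\alpha_0}$ is injective on the TT tensors of nearby metrics.

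The analytic family $\mathcal S_\alpha$ is onto at $\alpha_0$ by Lemma 2, and hence nearby. So the orthogonal projection onto $\mathcal N_\alpha$, for a fixed Hilbert norm, equals $1-\mathcal S_\alpha^*(\mathcal S_\alpha\mathcal S_\alpha^*)^{-1}\mathcal S_\alpha$ and is analytic in $\alpha$. Apply it to $h(0)$ to define $h(\alpha)$.

The local holomorphic extension of $h$ in $\alpha$ is annihilated by $\mathcal P_\alpha+C\mathcal C^2+(\partial_\alpha\partial_{\bar\alpha})^2$. This operator is elliptic in all variables together, so (A) gives joint analyticity. ∎

## VI. Poincaré section and separatrix splitting

### A. Melnikov potential

Take $E=1$, $L=b$ and $\alpha\in[0,\alpha_1]$ as in Section IV. For $g_{\alpha,\epsilon}$, the Hamiltonian is

$$\mathcal H+\epsilon\mathcal H_1+O(\epsilon^2),\qquad \mathcal H_1=-\tfrac12\Sigma\,h^{ij}p_ip_j .$$

Introduce action-angle variables for the polar oscillation. Measure the angle $\psi$ from the northern turning point, and let $\nu>0$ be its frequency at $\mathcal K_*$. On the zero level, the section $\psi=0$ defines an analytic Poincaré map in $x=(u,p_u)$. At $\epsilon=0$ this map has a saddle $x_*$ with a homoclinic loop $x(s)$.

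By the Melnikov theorem in the form of Holmes and Marsden [19], the signed distance between the perturbed unstable and stable curves is

$$\epsilon\int_{\mathbb R}\{\mathcal H_u,\mathcal H_1\}\big(x(s),\nu s+\psi_0\big)\,ds+O(\epsilon^2),$$

up to a nonvanishing factor. Here $\psi_0$ labels the position along the loop. The integral equals $\nu\mathcal M'(\psi_0)$, where

$$\mathcal M(\psi_0)=\int_{\mathbb R}\big[\mathcal H_1(x(s),\nu s+\psi_0)-\mathcal H_1(x_*,\nu s+\psi_0)\big]ds.\tag{12}$$

To see this, integrate the total $s$-derivative of the bracket, which decays exponentially.

Adding $KZ$ to $h$ changes $\mathcal H_1$, on the null cone, by a multiple of $d(Z\cdot p)/ds$. The two boundary terms cancel in (12), so $\mathcal M$ is unchanged.

### B. A mode that splits the static loop

At $\alpha=0$, consider the axial perturbation

$$h_0=-2\,\omega(u)\sin^2\theta\,P_l'(\cos\theta)\,dt\,d\phi,\qquad \lambda=l(l+1),$$

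where $P_l$ is a Legendre polynomial and $l$ is even.

For $u\ne0$, the only linearized Einstein equation for $u^{-2}(g_0+\epsilon h_0)$ that is not satisfied by parity is the frame-dragging equation $R^t{}_\phi=0$ [20]. It does not contain $\Lambda$ explicitly. With $\Omega=\omega P_l'(\cos\theta)$ and $f=F/u^2$, it reads

$$\partial_r(r^4\sin^3\theta\,\partial_r\Omega)+\frac{r^2}{f}\,\partial_\theta(\sin^3\theta\,\partial_\theta\Omega)=0.$$

In terms of $u$, this is

$$F\Big(\omega''-\frac2u\omega'\Big)=(\lambda-2)\,\omega.\tag{13}$$

Let $\chi$ solve the Regge–Wheeler equation

$$(F\chi')'=(\lambda-6mu)\chi,$$

with $\chi$ analytic at $u_h$ and $\chi(u_h)=1$. Since $F>0$ for $u<u_h$, it is analytic for all $u\le u_h$. Put

$$G=u\chi'-\chi,\qquad\omega=FG.$$

Using $F'=2u-6mu^2$, we find $\omega'=(\lambda-2)u\chi$, and (13) follows.

Thus $\mathcal Lh_0=0$ for $u\neq0$, and everywhere by analyticity. Since $\omega(u_h)=0$, the tensor $h_0$ is regular on $X$. Adding a suitable $KZ$ gives an element $h(0)\in\mathcal N_0$ with the same Melnikov potential.

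For $h_0$ we have $\mathcal H_1=b\,G(u)P_l'(\cos\theta)$. The unperturbed motion has $\nu=\sqrt{\mathcal K_*}$ and $\cos\theta=\sigma\cos\psi$, where $\sigma=\sqrt{1-b^2/\mathcal K_*}$. Its radial part is $u=\mathcal U(\nu s)$, where

$$\mathcal U(v)=\frac1{3m}-\frac1{2m}\,\mathrm{sech}^2\frac v2$$

solves $\mathcal U'^2=F(u_*)-F(\mathcal U)$. The first Fourier coefficient of (12) is therefore a nonzero multiple of $b\,c_l(\sigma)\,J_l$, with

$$c_l(\sigma)=\int_0^{2\pi}P_l'(\sigma\cos\psi)\cos\psi\,d\psi,\qquad J_l=\int_{\mathbb R}\big[G(\mathcal U(v))-G(u_*)\big]\cos v\,dv.$$

The polynomial $c_l$ has linear term $\pi P_l''(0)\sigma$, which is nonzero for even $l\ge2$. It therefore vanishes for only finitely many $b$, and we avoid these values.

**Lemma 5.** *For every $m>0$ and $k<0$, we have $J_l>0$ for all sufficiently large $l$.*

*Proof.* Below, $c$ and $C$ are positive constants independent of $l$. For large $l$, the function $Q=\lambda-6mu$ lies in $[\lambda/2,2\lambda]$ on $[u_t,u_h]$. The identity $-F\chi'=\int_u^{u_h}Q\chi$ shows that $\chi>0$ and $\chi'<0$ on $[u_t,u_h)$.

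The function $\zeta=-F\chi'/\chi$ obeys

$$\zeta'=\zeta^2/F-Q,\qquad \zeta(u_h)=0.$$

Follow it toward decreasing $u$. It decreases whenever $\zeta^2>2\lambda\max F$. It increases at a rate of at least $\lambda/4$ whenever $\zeta^2\le\lambda F/4$. Since $F$ is bounded below on a neighborhood of $[u_t,u_*]$, we obtain $c\sqrt\lambda\le\zeta\le C\sqrt\lambda$ on that interval.

Now $F\chi''=\chi(Q+F'\zeta/F)$. For large $l$ and $u_t\le u\le\bar u\le u_*$, it follows that

$$c\lambda\chi\le\chi''\le C\lambda\chi,\qquad \chi(u)\ge e^{c\sqrt\lambda(\bar u-u)}\chi(\bar u).\tag{14}$$

Since $G'=u\chi''$, integration by parts gives

$$J_l=-2\int_0^\infty \mathcal U\,\chi''(\mathcal U)\,\mathcal U'\sin v\,dv.$$

On $0\le v\le1$ we have $\mathcal U<0$, because $\mathrm{sech}^2(1/2)>2/3$. The contribution of this range is therefore nonnegative, and its part $v\le1/2$ contributes at least $c\lambda\chi(\mathcal U(1/2))$. The range $v\ge1$ contributes at most $C\lambda\chi(\mathcal U(1))$ in absolute value. By (14), the first bound exceeds the second for large $l$. ∎

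### C. Continuation in the spin

Fix such an even $l$, and extend $h(0)$ to $h(\alpha)$ by Lemma 4. Let $\widehat{\mathcal H}_1(x)$ be the first Fourier coefficient of $\mathcal H_1$ in $\psi$. The first Fourier coefficient of (12) is

$$\mathcal M_1(\alpha)=\frac1\nu\int_{\mathbb R}\big[\widehat{\mathcal H}_1(x(v/\nu))-\widehat{\mathcal H}_1(x_*)\big]e^{iv}\,dv.$$

The integrand is analytic in $\alpha$. By the analytic stable manifold theorem, it decays exponentially in $|v|$, locally uniformly for complex $\alpha$ near $[0,\alpha_1]$. So $\mathcal M_1$ is analytic. Lemma 5 gives $\mathcal M_1(0)\neq0$. Hence **$\mathcal M_1$ has only finitely many zeros in $[0,\alpha_1]$.**

## VII. Kolmogorov–Sinai entropy

**Theorem 6 (main result).** *Let $\xi>0$, $k<0$ and $\xi\gamma<-1/3$. Let $I$ be the spin interval of Section IV, which is the entire subextremal range when $\xi\gamma\le-2/5$.*

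*(i) There is a set of exceptional spins, finite in each compact subinterval of $I$ and not containing $0$, with the following property. For every other $\alpha\in I$, there is a family of exact vacuum BHs of WCG,*

$$\hat g_{\alpha,\epsilon}=(u-u_0)^{-2}g_{\alpha,\epsilon},\qquad \hat g_{\alpha,0}=\hat g_\alpha .$$

*These are analytic, stationary and axisymmetric, with a regular bifurcate Killing horizon and a timelike conformal infinity. For all sufficiently small $\epsilon\ne0$, their photon Poincaré map has a Smale horseshoe in a compact part of the exterior. In particular, the null geodesic flow has positive topological entropy and an ergodic invariant measure of positive KS entropy.*

*(ii) For every $\alpha\in I$ and every $N$, the metric $g_\alpha$ is a limit of such chaotic solutions in $C^N$ on the closed exterior.*

*Proof.* Fix $[0,\alpha_1]\subset I$ and take $\alpha$ in it with $\mathcal M_1(\alpha)\ne0$. Proposition 3 integrates $h(\alpha)$ to exact solutions $g_{\alpha,\epsilon}$. The surface $u=u_0$ remains timelike for small $\epsilon$, because $F(u_0)>0$.

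The periodic function $\mathcal M$ is not constant, so $\mathcal M'$ takes both signs. For small $\epsilon\ne0$, the unstable curve of the saddle therefore passes from one side of the stable curve to the other. Both curves are analytic, so they have an intersection of odd order. This is a topological crossing.

Burns and Weiss [21] proved that such a crossing, for a hyperbolic periodic point of a surface diffeomorphism, yields a compact invariant set of positive topological entropy near the homoclinic orbit. Katok [22] proved that positive entropy of a $C^2$ surface diffeomorphism yields a hyperbolic horseshoe near the support of a measure of positive entropy. Both sets lie near the original loop, and hence inside $u_0<u<u_h$.

Return times on the horseshoe are bounded above and below, so its suspension has positive entropy. This suspension is the quotient by rotations of a compact invariant set of the photon flow. The entropy of that set is at least as large, and the variational principle supplies the ergodic measure. This proves (i).

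For (ii), take $s$ large in terms of $N$. Choose a nonexceptional spin close to $\alpha$, and then take $\epsilon$ small. ∎

The orbits in the horseshoe have a positive Lyapunov exponent per polar oscillation, and infinitely many of them are periodic in the reduced phase space. Their instability therefore persists for all time.

## VIII. Conclusion and Discussion

The rotating Weyl BH is integrable, but the robustness of this regularity depends on $\gamma$. For $\gamma\ge0$, which includes the parameters used in the chaos diagnostics of [1], no sufficiently small stationary axisymmetric perturbation produces chaos in a fixed shell. For $k<0$ and $\xi\gamma\le-2/5$, arbitrarily small exact vacuum deformations produce it at every subextremal spin, in the sense of Theorem 6(ii). An example is $\xi=1$, $\gamma=-1/2$ and any $\kappa<-3/98$.

The mechanism is the well in the photon potential at $u=0$. In the Einstein frame this surface is infinity. In WCG with $\gamma<0$ it lies at finite radius, and photons that cross it can return to the unstable spherical orbit.

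The chaos is not caused by causality violation. From (2),

$$g_{\phi\phi}=\frac{\sin^2\theta}{\Xi^2\Sigma}\big(\Xi q\Sigma+2m\alpha^2u^3\sin^2\theta\big),$$

which is positive off the axis for $u\ge-1/M$. The horseshoe lies at $u>-1/(5M)$, well inside this range. If $\xi\gamma\ge-2\Xi$, the range covers the whole exterior, and $t$ is a time function there.

The result has the following limits:

- The deformed solutions are obtained by an existence proof, and the allowed size of $\epsilon$ is not estimated.
- Like tidally distorted BHs, they are not required to keep the original geometry at infinity.
- We do not claim that the chaotic set has positive phase-space volume.
- The required parameters are far from those fitted to galactic rotation curves.
- The value $\xi\gamma=-1/3$ is the exact threshold for the static homoclinic loop to lie in the exterior. We have not decided whether another mechanism produces chaos for $-1/3\le\xi\gamma<0$, or for $k\ge0$ with $\gamma<0$.
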